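\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{asss}[theorem]{Assumptions}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hn}{\mathcal H^n}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\bp}{\mathbf p}
\newcommand{\bn}{\mathbf n}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title{On parabolic PDEs on freely moving hypersurfaces:\\ global solutions through singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a closed hypersurface moving by mean curvature flow with a forcing term that is determined by a reaction-diffusion system on the hypersurface itself. For bounded reaction and forcing terms, we prove that this free boundary problem has a global weak solution in every dimension and for all smooth initial data. The solution continues through singularities and changes of topology. At almost every time it consists of an integral varifold with one vector of concentrations on each sheet. It is smooth, and solves all the equations classically, near almost every point of multiplicity one. We also show that every weak solution coincides with the classical solution for as long as the latter exists.
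\end{abstract}

\section{Introduction}
In many applications of partial differential equations on moving hypersurfaces, the quantity that diffuses on the surface is also the one that moves it. The basic model couples forced mean curvature flow to a surface reaction-diffusion system:
\begin{equation}\label{eq:P}
V=-H+g(u),\qquad \partial^\bullet u_i+u_iHV-d_i\Delta_\Gamma u_i=f_i(u)\quad(i=1,\dots,m).
\end{equation}
Systems of this type describe pattern formation on growing surfaces \cite{BEM} and cell motility \cite{ESV}. Their numerical analysis, which presupposes a smooth solution, is well developed; see \cite{PS,BDS} for curves and \cite{KLL,EGK} for surfaces.

The existence theory is much less complete. In \cite{AES}, Alphonse, Elliott and Stinner establish well-posedness of the surface heat equation and related linear problems when the motion is \emph{given} by a family of diffeomorphisms, and they propose this as a basis for treating free boundary problems. Prescribed changes of topology are considered, for flat domains, in \cite{OR}. When the surface is unknown, classical solutions of systems like \eqref{eq:P} have been obtained for short times \cite{MS,ABG}. Such solutions break down in general, because necks pinch, components vanish, and the forcing drives different parts of the surface into each other. Global weak solutions are available for mean curvature flow \cite{Bra,Ilm,Ton}, and for flows forced by a field defined in the surrounding space \cite{MR,TT}. We know of no global existence result for \eqref{eq:P} with general data, even for curves.

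This paper has three aims: to construct global weak solutions of \eqref{eq:P}, to prove that they agree with classical solutions, and to prove partial regularity beyond the first singular time. Two difficulties have to be overcome. First, the coefficient $HV$ is bounded only in $L^1$ of space-time, so the Hilbert space estimates of \cite{AES} are lost. We replace them with one family of inequalities that contains both Brakke's inequality and a renormalised form of the surface heat equation. Second, $u$ has no compactness as a function on the ambient space, since two sheets with different concentrations may come together. We show that nothing worse occurs: at a point of multiplicity $\theta$, the limiting concentration takes $\theta$ values, counted with repetition.

Several ideas are borrowed. Surface equations were approximated on diffuse interfaces in \cite{RV,ES}; our version is built from the stress tensor of the phase field. The route to rectifiability is that of Ilmanen \cite{Ilm}, developed for transport terms in \cite{TT}. The decomposition into sheets refines the integrality theorems of \cite{HT,Ton}. The uniqueness proof combines the relative energy of \cite{FHLS,HL} with a truncated relative entropy in the spirit of \cite{Fis}. The regularity proof uses the theorem of Kasai and Tonegawa \cite{KT}.

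\paragraph{Outline} The weak formulation and the results are stated in \S\ref{sec:form}, and \S\ref{sec:tools} collects the theorems that we quote. In \S\ref{sec:diffuse} we introduce an approximating system and determine the structure of its limits. Existence, uniqueness and regularity are proved in \S\ref{sec:wp}.

\paragraph{Notation and conventions} We fix $n\ge1$ and work in a periodic box $\T=(\R/L\mathbb Z)^{n+1}$ of arbitrary size (see Remark \ref{rem:box}). We put $\R^m_+=[0,\infty)^m$ and $P=I-\nu\otimes\nu$. On test functions depending on $(t,x,u)$, the operators $\nabla$ and $D$ act on the explicit variable $x$ only. The reduced boundary of $E$ is $\partial^*E$; we refer to \cite{AFP} for rectifiable sets and sets of finite perimeter. Narrow convergence means convergence against bounded continuous functions, and for space-time measures it is understood on bounded time intervals. Constants may change from line to line, and subsequences are not relabelled.

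\section{Formulation of the equations}\label{sec:form}
\subsection{The equations}
Let $\Gamma(t)=\partial E(t)$ have outer normal $\nu$, mean curvature $H=\nabla_\Gamma\cdot\nu$ and normal velocity $V$. In \eqref{eq:P}, $\partial^\bullet$ is the material derivative for the velocity $\mathbf w=V\nu$, so that $HV=\nabla_\Gamma\cdot\mathbf w$. We prescribe $E(0)=E_0$ and $u(0)=u_0$. A \emph{classical solution} is a smooth solution with each $\Gamma(t)$ embedded. The following assumptions are in force throughout.

\begin{asss}\label{ass}
The set $E_0\subset\T$ is open with smooth boundary $\Gamma_0$, and $u_0\colon\Gamma_0\to\R^m_+$ is smooth. The constants $d_i$ are positive. The functions $f\colon\R^m\to\R^m$ and $g\colon\R^m\to\R$ are smooth, bounded and Lipschitz, and $f_i(u)\ge0$ whenever $u\in\R^m_+$ and $u_i=0$. We write $M=\sup|g|$.
\end{asss}

\subsection{Weak formulation}
For a classical solution and a function $\Phi(t,x,s)$, the transport theorem gives $\frac{d}{dt}\int_{\Gamma(t)}\Phi(t,x,u_i)=\int_{\Gamma(t)}\cL_i\Phi$, where
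\begin{equation}\label{eq:L}
\cL_i\Phi:=\Phi_t+V\nu\cdot\nabla\Phi+(\Phi-u_i\Phi_s)HV+\Phi_sf_i(u)-d_i\big(\Phi_{ss}|\bp_i|^2+\nabla\Phi_s\cdot\bp_i\big).
\end{equation}
Here $\bp_i=\nabla_\Gamma u_i$, and $\Phi$ is evaluated at $s=u_i$. The choice $\Phi=\phi(t,x)$ gives the identity behind Brakke's definition of mean curvature flow. The choice $\Phi=s\phi(t,x)$ gives the usual weak form of the surface equation.

\begin{definition}[Admissible functions]
A smooth function $\Phi$ on $[0,\infty)\times\T\times[0,\infty)$ is \emph{admissible} if it vanishes for large $t$, is convex in $s$, and for some $s_0$ satisfies
\[\Phi(t,x,s)=c(t)s+\phi(t,x)\quad\text{for }s\ge s_0,\qquad\text{with }c'\le0\text{ and }\phi\ge0.\]
\end{definition}
In this case $c\ge0$. The function $\Phi-s\Phi_s$ is nonincreasing in $s$ and eventually equals $\phi$, so it is bounded and nonnegative.

We describe a surface, its concentrations and its normal by a measure on $Z=\T\times\R^m_+\times\mathbb S^n$, whose points are written $(x,u,\nu)$. In the smooth case this measure is the image of $\Hn|_{\Gamma(t)}$ under $x\mapsto(x,u(x),\nu(x))$.

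\begin{definition}[Weak solution]\label{def:weak}
A \emph{global weak solution} of \eqref{eq:P} consists of sets of finite perimeter $E(t)$ with $1_E\in C([0,\infty);L^1(\T))$, a measure $\lambda=\lambda_t\dd t$ on $[0,\infty)\times Z$, and $\lambda$-measurable functions $H$ and $\bp_i$, with $\bp_i\cdot\nu=0$, such that for every $T$
\[\operatorname*{ess\,sup}_{t<T}\int(1+|u|)\dd\lambda_t+\int_0^T\!\!\int\Big(H^2+\sum_i\frac{|\bp_i|^2}{(1+u_i)^3}\Big)\dd\lambda<\infty\]
and the following conditions hold with $V:=-H+g(u)$.
\begin{enumerate}
\item[(W1)] For a.e.\ $t$ there are a countably $n$-rectifiable set $\Gamma(t)$, integers $\theta(x)\ge1$ and values $u^1(x),\dots,u^{\theta(x)}(x)\in\R^m_+$ such that
\[\int\psi(x,u)\dd\lambda_t=\int_{\Gamma(t)}\sum_{l=1}^{\theta(x)}\psi(x,u^l(x))\dd\Hn,\qquad \int X(x)\cdot\nu\dd\lambda_t=\int_{E(t)}\nabla\cdot X\]
for bounded continuous $\psi$ and $X\in C^1(\T;\R^{n+1})$. Moreover $\nu\perp T_x\Gamma(t)$ holds $\lambda_t$-a.e., and $\partial^*E(t)=\{\theta\text{ odd}\}$ up to an $\Hn$-null set.
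\item[(W2)] Let $X(t,x,u)$ be a $C^1$ vector field, bounded with its derivatives, such that for each $i$ the derivative $X_{u_i}$ vanishes when $u_i$ is large. Then for a.e.\ $t$
\[\int\Big(P:DX+\sum_iX_{u_i}\cdot\bp_i\Big)\dd\lambda_t=\int H\nu\cdot X\dd\lambda_t.\]
\item[(W3)] For all smooth $\phi(t,x)$ and all $T$,
\[\int_{E(T)}\phi(T)-\int_{E_0}\phi(0)=\int_0^T\!\!\int_{E(t)}\phi_t+\int_0^T\!\!\int\phi V\dd\lambda.\]
\item[(W4)] For every $i$ and every admissible $\Phi$,
\begin{equation}\label{eq:W4}
\int_{\Gamma_0}\Phi(0,x,u_{0,i})\dd\Hn+\int\cL_i\Phi\dd\lambda\ge0.
\end{equation}
\end{enumerate}
We write $\mu_t=\theta\Hn|_{\Gamma(t)}$ for the $x$-marginal of $\lambda_t$, and $\mu=\mu_t\dd t$.
\end{definition}

Condition (W2) is the formula of integration by parts on $\Gamma(t)$, and (W3) says that $E(t)$ moves with velocity $V$. In particular the surface cannot disappear suddenly while it encloses a region. Where $\theta=1$, there is one concentration, $\nu$ is the outer normal of $E(t)$, and $-H\nu$ is the generalised mean curvature vector of $\mu_t$. Where several sheets coincide, that vector is the average of $-H\nu$ over the sheets.

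\subsection{The results}
\begin{theorem}[Global existence]\label{thm:ex}
Problem \eqref{eq:P} has a global weak solution.
\end{theorem}

\begin{theorem}[Weak-strong uniqueness]\label{thm:uni}
If \eqref{eq:P} has a classical solution on $[0,T]$, then every weak solution with the same data coincides with it on $[0,T]$.
\end{theorem}

Call a point of $(0,\infty)\times\T$ \emph{regular} if, in a neighbourhood of it, $(E,\lambda)$ is given by a classical solution of both equations in \eqref{eq:P}. Let
\[\rho_{\tau,y}(t,x)=(4\pi(\tau-t))^{-n/2}\exp\Big(-\frac{|x-y|^2}{4(\tau-t)}\Big),\qquad t<\tau.\]
This kernel is always integrated over $\R^{n+1}$, with objects on $\T$ extended periodically.

\begin{theorem}[Partial regularity]\label{thm:reg}
The solution in Theorem \ref{thm:ex} can be chosen so that $\mu$-almost every point with $\theta=1$ is regular. If
\begin{equation}\label{eq:entropy}
\exp(M^2T/2)\sup_{y,\ 0<\tau\le T}\int_{\Gamma_0}\rho_{\tau,y}(0,\cdot)\dd\Hn<2,
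\end{equation}
then for $0<t<T$ this solution has $\theta=1$ almost everywhere, and hence is classical outside a relatively closed $\mu$-null set.
\end{theorem}
The threshold in \eqref{eq:entropy} exceeds the Gaussian density of every shrinking sphere and cylinder, so this condition does not exclude singularities.

\begin{remark}[Limitations]
Equality cannot be required in (W4). If $f=0$, $g=0$ and $\Gamma_0$ is a sphere, all the mass is compressed into a point and vanishes with the surface. We do not prove uniqueness after the first singularity, nor regularity where $\theta\ge2$. The boundedness of $f$ and $g$ is used throughout.
\end{remark}

\section{Measure-theoretic framework}\label{sec:tools}
Besides standard parabolic theory \cite{LSU,AS}, we use the following four results.

\begin{theorem}[{\cite[Theorem 4.4.2]{Hut}}]\label{thm:pairs}
Let finite measures $\lambda^j$ on a closed subset of a Euclidean space converge narrowly to $\lambda$, and let $\int|F_j|^2\dd\lambda^j$ be bounded. Then there is $F\in L^2(\lambda)$ such that, along a subsequence and for all bounded continuous $\psi\ge0$,
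\[\int\psi F_j\dd\lambda^j\to\int\psi F\dd\lambda,\qquad\int\psi|F|^2\dd\lambda\le\liminf\int\psi|F_j|^2\dd\lambda^j.\]
\end{theorem}

\begin{theorem}[Rectifiability, {\cite[\S5.5]{All72}}]\label{thm:allard}
Let $\mathbf V$ be a finite measure on $\T\times\mathbb S^n$ with $x$-marginal $\mu$. Suppose that $|\int P:DX\dd\mathbf V|\le C\sup|X|$ for all $X\in C^1$, and that $\liminf_{\ell\to0}\ell^{-n}\mu(B_\ell(x))>0$ for $\mu$-a.e.\ $x$. Then $\mu=\theta\Hn|_\Gamma$ with $\Gamma$ countably $n$-rectifiable and $\theta>0$, and $\nu\perp T_x\Gamma$ holds $\mathbf V$-a.e.
\end{theorem}

\begin{theorem}[Strong constancy lemma, {\cite[\S1]{All86}; see also \cite[Lemma 4.3]{DDG}}]\label{thm:const}
Let $F_j\ge0$ be bounded in $L^1(B)$, where $B\subset\R^n$ is a ball. If $|\int F_j\nabla\cdot Y|\le\delta_j\|Y\|_{C^1}$ for all $Y\in C_c^1(B;\R^n)$, with $\delta_j\to0$, then a subsequence converges in $L^1_{\rm loc}(B)$ to a constant.
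\end{theorem}

A \emph{unit density Brakke flow with forcing $\mathbf F$} is a family of measures $\mu_t$ which for a.e.\ $t$ are $n$-rectifiable, with density one and generalised mean curvature vector $\mathbf H\in L^2_{\rm loc}(\mu_t\dd t)$, and which satisfy
\begin{equation}\label{eq:brakke}
\int\phi\dd\mu_t\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int\big(\phi_t+(\nabla\phi-\phi\mathbf H)\cdot(\mathbf H+\mathbf F^\perp)\big)\dd\mu_t\dd t
\end{equation}
for all $t_1<t_2$ and $0\le\phi\in C^1_c$. We write $x=(x',y)\in\R^n\times\R$, and state the local regularity theorem in its sequential form.

\begin{theorem}[{\cite[Theorem 8.7]{KT}}]\label{thm:KT}
Let $\mu^j_t$ be unit density Brakke flows with forcing $\mathbf F_j$ on cylinders exhausting $\R\times\R^{n+1}$. Suppose that $\mu^j_t(B_\ell)\le C\ell^n$ for all balls in these cylinders, that $\sup|\mathbf F_j|\to0$, and that $\mu^j_t\dd t\to\Hn|_{\{y=0\}}\dd t$ as Radon measures. Then for large $j$, in $\{|t|,|x'|,|y|<1\}$, the support of $\mu^j_t$ is a graph $y=h_j(t,x')$. Moreover $h_j$ and $\nabla h_j$ tend to zero in a fixed parabolic H\"older norm.
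\end{theorem}

\section{Diffuse evolving hypersurfaces}\label{sec:diffuse}
\subsection{The approximating system}
Set $k(\varphi)=\frac34(1-\varphi^2)$, $W=\frac12k^2$ and $q(y)=\tanh(3y/4)$, so that $q'=k(q)$ and $\int_{-1}^1k=1$. For small $\eps>0$ and a function $\varphi$ with $|\varphi|<1$, define
\[e=\frac\eps2|\nabla\varphi|^2+\frac{W(\varphi)}\eps,\quad \xi=\frac\eps2|\nabla\varphi|^2-\frac{W(\varphi)}\eps,\quad w=-\eps\Delta\varphi+\frac{W'(\varphi)}\eps,\quad\chi=\int_{-1}^\varphi k.\]
The measure $e\dd x$ plays the role of surface measure. In this section $\nu$, $H$ and $V$ denote the diffuse quantities
\[\nu=-\frac{\nabla\varphi}{|\nabla\varphi|},\quad H=\frac w{\sqrt{\eps e}},\quad V=\frac{\eps\varphi_t}{\sqrt{\eps e}},\qquad\text{and}\qquad\alpha=\frac{\eps|\nabla\varphi|}{\sqrt{\eps e}},\quad\beta=\frac{k(\varphi)}{\sqrt{\eps e}}.\]
Where $\nabla\varphi=0$, $\nu$ is any fixed unit vector. Note that $\alpha^2+\beta^2=2$, that $\xi=(\alpha^2-1)e$, and that $\alpha\nu$ is a smooth function of $(\varphi,\nabla\varphi)$. Put
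\[Q=I-\alpha^2\nu\otimes\nu,\qquad A=(Q^2+\eps^2I)^{1/2}.\]
Direct differentiation gives
\begin{equation}\label{eq:id}
e_t+\nabla\cdot(e\alpha V\nu)=eHV,\quad\nabla\cdot(eQ)=-e\alpha H\nu,\quad\nabla\chi=-e\alpha\beta\nu,\quad\chi_t=e\beta V.
\end{equation}
The matrix $A$ has eigenvalue $(1+\eps^2)^{1/2}$ on $\nu^\perp$, and $((1-\alpha^2)^2+\eps^2)^{1/2}$ in the direction $\nu$. Hence $A\ge P$, $A\ge Q^2$, $A\ge\eps I$, and for all vectors $\mathbf z$
\begin{equation}\label{eq:AQP}
|(A-P)\mathbf z|+|(Q-P)\mathbf z|\le C\big(|1-\alpha^2|+\eps\big)^{1/2}(A\mathbf z\cdot\mathbf z)^{1/2}.
\end{equation}

Extend $u_0$ to a smooth map $\T\to\R^m_+$, and let $K>\max|u_0|$. Let $\eta_\eps$ be a standard spatial mollifier supported in $B_\eps$. Let $\zeta\colon\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. The approximating system is
\begin{align}
\eps\varphi_t&=-w+k(\varphi)G,\qquad G:=\eta_\eps*g(u),\label{eq:AC}\\
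(eu_i)_t+\nabla\cdot(eu_i\alpha V\nu)&=d_i\nabla\cdot(eA\nabla u_i)+e\,(f_i(u)-S_i),\label{eq:U}
\end{align}
where $S_i:=\zeta(u_i-K)\big(u_i(H^2+V^2)+\sup|f|\big)\ge0$. Equation \eqref{eq:AC} says that $V=-H+\beta G$. The sink $S_i$ is needed only for Theorem \ref{thm:reg}. The initial values are $u_0$ and $q(r_0/\eps)$. Here $r_0$ is smooth, positive in $E_0$, negative outside $\overline{E_0}$, equal to the signed distance near $\Gamma_0$, and $|\nabla r_0|\le1$. Thus $e(0)\dd x\to\Hn|_{\Gamma_0}$ and $\chi(0)\to1_{E_0}$ as $\eps\to0$.

\begin{lemma}
System \eqref{eq:AC}--\eqref{eq:U} has a global smooth solution with $|\varphi|<1$ and $0\le u_i\le K+1$.
\end{lemma}
\begin{proof}
Given a continuous $u$ on $[0,1]\times\T$, solve \eqref{eq:AC}. Comparison with spatially constant functions gives $|\varphi|\le1-c$, and all spatial derivatives of $\varphi$ and $\varphi_t$ are bounded. These bounds are independent of $u$. For this $\varphi$, by \eqref{eq:id}, equation \eqref{eq:U} reads
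\begin{equation}\label{eq:U2}
\partial_tu_i+\alpha V\nu\cdot\nabla u_i-d_ie^{-1}\nabla\cdot(eA\nabla u_i)=f_i(u)-u_iHV-S_i.
\end{equation}
This is uniformly parabolic with a globally Lipschitz right hand side. Its solution is bounded in a H\"older norm and depends continuously on the given function. Schauder's theorem provides a fixed point, which is smooth by bootstrapping. The right hand side of \eqref{eq:U2} is nonnegative on the face $u_i=0$ of the box $[0,K+1]^m$ and nonpositive on the face $u_i=K+1$, so the box is invariant. Now repeat on $[1,2]$, and so on.
\end{proof}

\subsection{Uniform estimates}
From now on, constants are independent of $\eps$ and $K$. For a smooth $\Psi(t,x,u)$, equations \eqref{eq:id} and \eqref{eq:U2} give
\begin{equation}\label{eq:chain}
\begin{aligned}
\frac d{dt}\int\Psi e=\int\Big[&\Psi_t+\alpha V\nu\cdot\nabla\Psi+(\Psi-u\cdot\Psi_u)HV+\Psi_u\cdot(f-S)\\
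&-\sum_id_iA\nabla u_i\cdot\Big(\nabla\Psi_{u_i}+\sum_l\Psi_{u_iu_l}\nabla u_l\Big)\Big]e.
\end{aligned}
\end{equation}
For a vector field $X(x,u)$, the second identity in \eqref{eq:id} gives
\begin{equation}\label{eq:ibp}
\int\Big(Q:DX+\sum_iX_{u_i}\cdot Q\nabla u_i\Big)e=\int\alpha H\nu\cdot X\,e.
\end{equation}

\begin{lemma}\label{lem:bounds}
With $\cD:=H^2+V^2+\sum_i(1+u_i)^{-3}A\nabla u_i\cdot\nabla u_i$, we have
\[\sup_{t\le T}\int(1+|u|)e+\int_0^T\!\!\int\Big(\cD+\sum_iS_i\Big)e\le C_T.\]
\end{lemma}
\begin{proof}
Take $\Psi=1$ in \eqref{eq:chain}. Since $HV\le-\frac12H^2+M^2$, this bounds $\int e$ and the terms with $H$ and $V$. Next, $\Psi=u_i$ bounds $\int u_ie$ and $\iint S_ie$. Finally take $\Psi=(1+u_i)^{-1}$. Then $\Psi$, $\Psi_{u_i}$ and $u_i\Psi_{u_i}$ are bounded and $\Psi_{u_iu_i}=2(1+u_i)^{-3}$, which gives the remaining bound.
\end{proof}
We put $\tilde u_i=(1+u_i)^{-1/2}$. Then $|Q\nabla\tilde u_i|^2\le\cD$ and $\eps|\nabla\tilde u|^2\le\cD$.

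\begin{lemma}[Gradient bound]\label{lem:grad}
Define $r$ by $\varphi=q(r/\eps)$. If $\eps M\le\frac12$, then
\[|\nabla r|^2\le1+C(\eps+|r|)\qquad\text{and}\qquad\xi\le C\sqrt\eps\,e+C\eps.\]
\end{lemma}
\begin{proof}
Let $z=|\nabla r|^2$. Since $W'=-\frac32\varphi k$, equation \eqref{eq:AC} becomes $r_t=\Delta r-\frac{3\varphi}{2\eps}(z-1)+G$. We have $|G|\le M$ and $|\nabla G|\le C_1/\eps$. With $\mathcal P=\partial_t-\Delta+\frac{3\varphi}\eps\nabla r\cdot\nabla$, it follows that
\[\mathcal Pr=\frac{3\varphi}{2\eps}(z+1)+G,\qquad\mathcal Pz\le-\frac{3k}{\eps^2}z(z-1)+\frac{2C_1}\eps\sqrt z.\]
Fix $\Lambda>2C_1$ and let $b=\Lambda\eps\big(1+\int_0^{r/\eps}q\big)$. Then $\Lambda\eps\le b\le\Lambda(\eps+|r|)$, and
\[\eps\mathcal Pb=\eps\Lambda\varphi\,\mathcal Pr-\Lambda kz\ge\tfrac32\Lambda\varphi^2z-\tfrac12\Lambda-\Lambda kz.\]
Initially $z<1+b$. At a first point where $z=1+b$ we would have $\mathcal P(z-b)\ge0$. But at such a point $z-1\ge\Lambda\eps$, and because $2k+\frac32\varphi^2=\frac32$,
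\[\eps\mathcal P(z-b)\le z\Big(2C_1-\Lambda\big(2k+\tfrac32\varphi^2\big)+\tfrac12\Lambda\Big)=z(2C_1-\Lambda)<0.\]
This proves the first bound. For the second, use $\xi=\frac{k^2}{2\eps}(z-1)$, $e=\frac{k^2}{2\eps}(z+1)$ and $k\le3\exp(-3|r|/2\eps)$, and treat $|r|\le\sqrt\eps$ and $|r|>\sqrt\eps$ separately.
\end{proof}

\begin{lemma}\label{lem:G}
As $\eps\to0$, $\int_0^T\!\int|G-g(u)|^2e\to0$ uniformly in $K$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:grad}, $e\to0$ uniformly on $\{|r|>1\}$. If $|r(t,x)|\le1$, then $|\nabla r|\le C$ on $B_\eps(x)$, so the values of $e$ on that ball are comparable. Therefore, for $|y|\le\eps$,
\[\int_0^T\!\!\int_{\{|r|\le1\}}|\tilde u(x-y)-\tilde u(x)|^2e(x)\le C\eps^2\int_0^T\!\!\int|\nabla\tilde u|^2e\le C_T\eps.\]
If $|u(x)|\le N$, then $|g(u(x-y))-g(u(x))|\le C_N|\tilde u(x-y)-\tilde u(x)|$, since $g$ is bounded and Lipschitz. The set $\{|u|>N\}$ contributes at most $C_T/N$. Let $\eps\to0$ and then $N\to\infty$.
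\end{proof}

The next estimate is a version of the monotonicity formula of \cite{Hui,Ilm}.

\begin{lemma}\label{lem:mono}
Let $I(t)=\int\rho_{\tau,y}\,e\dd x$. For $\tau\le T$ and $0\le t_1<t_2\le\tau-\eps^2$,
\[I(t_2)\le(1+o(1))\exp\big(M^2(t_2-t_1)/2\big)I(t_1)+o(1)\]
uniformly as $\eps\to0$.
\end{lemma}
\begin{proof}
Write $\rho=\rho_{\tau,y}$ and $a=\alpha\nu\cdot\nabla\rho/\rho$. Then $\rho_t+Q:D^2\rho=\big(\frac{\alpha^2-1}{2(\tau-t)}-a^2\big)\rho$. By \eqref{eq:id}, $I'=\int(\rho_t+\rho V(a+H))e$ and $\int(Q:D^2\rho-\rho aH)e=0$. Adding these and using Lemma \ref{lem:grad},
\[I'=\int\rho\Big(-(a+H)^2e+\beta G(a+H)e+\frac{\xi}{2(\tau-t)}\Big)\le\Big(\frac{M^2}2+\frac{C\sqrt\eps}{\tau-t}\Big)I+\frac{C\eps}{\sqrt{\tau-t}}.\]
Gronwall's inequality finishes the proof, as $\sqrt\eps\log(T/\eps^2)\to0$.
\end{proof}

\subsection{The limiting hypersurface}\label{sec:limit}
Take $\eps_j\to0$ and any $K_j>\max|u_0|$. We mostly omit the index $j$ on the corresponding solutions. Let $\lambda^j_t$ be the image of $e\dd x$ under $x\mapsto(x,u,\nu)$, and let $\sigma^j_t$ be its $(x,u)$-marginal. By Lemma \ref{lem:bounds} these measures are tight. We pass to a subsequence with the following properties.
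\begin{itemize}
\item $\lambda^j_t\dd t\to\lambda=\lambda_t\dd t$ narrowly.
\item $\sigma^j_t\to\sigma_t$ narrowly for \emph{every} $t$. Indeed, for smooth compactly supported $\Psi(x,u)$, the right hand side of \eqref{eq:chain} is bounded in $L^1(0,T)$, and Helly's theorem applies to a countable dense family of such $\Psi$.
\item $\chi\to1_E$ in $C([0,T];L^1(\T))$ for all $T$. Indeed, by \eqref{eq:id}, $\chi(t)$ is bounded in $BV$ and uniformly H\"older continuous in $t$ with values in $L^1$, while $W(\varphi)\to0$ in $L^1$.
\end{itemize}
For a.e.\ $t$, $\sigma_t$ is the $(x,u)$-marginal of $\lambda_t$. Let $\mu_t$ be the $x$-marginal of $\sigma_t$, and $\mu=\mu_t\dd t$. Since $\alpha\beta\le1$, we have $|D1_{E(t)}|\le\mu_t$. Lemma \ref{lem:mono} gives
\begin{equation}\label{eq:mono}
\int\rho_{\tau,y}(t_2)\dd\mu_{t_2}\le\exp\big(M^2(t_2-t_1)/2\big)\int\rho_{\tau,y}(t_1)\dd\mu_{t_1},\qquad0\le t_1<t_2<\tau.
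\end{equation}
Taking $t_1=0$ and $\tau=t_2+\ell^2$, and using the smoothness of $\Gamma_0$, we obtain
\begin{equation}\label{eq:upper}
\mu_t(B_\ell(x))\le C_T\ell^n\qquad\text{for }t\le T,\ \ell\le1.
\end{equation}

\begin{lemma}\label{lem:static}
For $\mu$-a.e.\ $(t_0,x_0)$ we have $\liminf_{\ell\to0}\ell^{-n}\mu_{t_0}(B_\ell(x_0))>0$, and for all $N$ and all $\phi\in C^1_c(\R^{n+1})$,
\begin{equation}\label{eq:static}
\lim_{\ell\to0}\ \sup_{|t-t_0|\le N\ell^2}\ell^{-n}\Big|\int\phi\Big(\frac{x-x_0}\ell\Big)\dd(\mu_t-\mu_{t_0})\Big|=0.
\end{equation}
\end{lemma}
\begin{proof}
Let $\gamma$ be a subsequential limit of $\cD e\dd x\dd t$, and let $\cC_\ell$ be the cylinder $\{|t-t_0|<\ell^2,\ |x-x_0|<\ell\}$. Fix $\delta>0$ and $T$. By the Vitali covering lemma, the points with $t_0<T$ and $\limsup\ell^{-n}\gamma(\cC_\ell)>\delta$ can be covered by cylinders of arbitrarily small radii $5\ell_l$ with $\sum\ell_l^n\le C_T/\delta$. Each has $\mu$-measure at most $C_T\ell_l^{n+2}$, by \eqref{eq:upper}. Hence $\gamma(\cC_\ell)=o(\ell^n)$ at $\mu$-a.e.\ point. By the first identity in \eqref{eq:id}, the integral in \eqref{eq:static} is at most
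\[C\gamma(\cC_{C\ell})+C\ell^{-1}\gamma(\cC_{C\ell})^{1/2}\mu(\cC_{C\ell})^{1/2}=o(\ell^n)\]
in absolute value. This proves \eqref{eq:static}.

Now let $(t_0,x_0)\in\operatorname{spt}\mu$ with $0<t_0<T$. Suppose that, along a subsequence, $\varphi\ge\frac12$ on a fixed cylinder around this point. There $v=1-\varphi$ satisfies $v_t-\Delta v\le-cv/\eps^2$. Testing with $\eta^2v$, for a cut-off function $\eta$, gives $\iint\eta^2e\le C\eps$, which is impossible. The same applies to $\varphi\le-\frac12$. So there are points $(t_j,x_j)\to(t_0,x_0)$ at which $|\varphi|\le\frac12$. By Lemma \ref{lem:grad}, $e(t_j)\ge c/\eps$ on $B_\eps(x_j)$. Lemma \ref{lem:mono} with $(\tau,y)=(t_j+\eps^2,x_j)$ and $t_2=t_j$ now gives
\begin{equation}\label{eq:lower}
\int\rho_{t_0,x_0}(t)\dd\mu_t\ge c(n,M,T)>0\qquad\text{for }0\le t<t_0.
\end{equation}
Take $t=t_0-\ell^2$. By \eqref{eq:upper}, the complement of $B_{N\ell}(x_0)$ contributes at most half of this constant if $N$ is large. Thus $\mu_{t_0-\ell^2}(B_{N\ell}(x_0))\ge c\ell^n$, and \eqref{eq:static} transfers the bound to time $t_0$.
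\end{proof}

\begin{remark}\label{rem:box}
For $E_0$ bounded in $\R^{n+1}$, \eqref{eq:lower} with $t=0$ confines the surface, up to time $T$, to a bounded neighbourhood of $\Gamma_0$ that is independent of the size of the box, once the box is large. On any finite time interval the results therefore hold in $\R^{n+1}$ as well.
\end{remark}

\begin{lemma}\label{lem:rect}
For a.e.\ $t$, the following holds along every subsequence on which $\int H^2e\dd x$ is bounded at time $t$. We have $\int|\xi|\dd x\to0$ and $\mu_t=\theta\Hn|_{\Gamma(t)}$ with $\Gamma(t)$ countably rectifiable, and every limit of the $(x,\nu)$-marginals of $\lambda^j_t$ is carried by $\{\nu\perp T_x\Gamma(t)\}$. Moreover, $\int_0^T\!\int|\xi|\to0$ for every $T$.
\end{lemma}
\begin{proof}
Let $t$ be a time at which $\mu_t$ has positive lower density $\mu_t$-a.e. By Lemma \ref{lem:grad}, $\xi^+\to0$ in $L^1$. Along a further subsequence, $|\xi|\dd x$ and $-\xi\dd x$ therefore have a common limit $\varsigma\le\mu_t$. We may also assume that the image of $\alpha^2e\dd x$ under $x\mapsto(x,\nu)$ tends to some $\mathbf V$, and that $\alpha H\nu e\dd x\to\mathbf h\mu_t$ with $\mathbf h\in L^2(\mu_t)$. Since $eQ=\alpha^2eP-\xi I$, \eqref{eq:ibp} gives
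\[\int P:DX\dd\mathbf V+\int\nabla\cdot X\dd\varsigma=\int X\cdot\mathbf h\dd\mu_t.\]
Insert $X=(x-x_0)(|x-x_0|^2+\ell^2)^{-n/2}$, multiplied by a fixed cut-off function equal to one near $x_0$. There $P:DX\ge0$ and $\nabla\cdot X\ge(|x-x_0|^2+\ell^2)^{-n/2}$. Letting $\ell\to0$,
\[\int_\T|x-x_0|^{-n}\dd\varsigma\le C+C\int_\T|x-x_0|^{1-n}|\mathbf h|\dd\mu_t.\]
By \eqref{eq:upper} and Fubini's theorem, the right hand side is finite for $\mu_t$-a.e.\ $x_0$. At such points $\varsigma(B_\ell(x_0))=o(\ell^n)$. Hence $\mathrm d\varsigma/\mathrm d\mu_t=0$, so $\varsigma=0$. Thus $\mathbf V$ is also the limit of the $(x,\nu)$-marginals of $\lambda^j_t$, and Theorem \ref{thm:allard} applies to it.

For the last claim, the times at which $\int H^2e\le N$ contribute $o(1)$ to $\int_0^T\!\int|\xi|$, by dominated convergence. The other times have measure at most $C_T/N$.
\end{proof}

\subsection{The limiting concentration}
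To separate the sheets, we shall restrict the solution to a well-chosen normal line and apply the following one-dimensional fact.

\begin{lemma}\label{lem:1d}
Let $\eps=\eps_j\to0$ and $\varphi_j\in C^2([-2,2];[-1,1])$. Suppose that the energy densities $e_j=\frac\eps2\varphi_j'^2+W(\varphi_j)/\eps$ are bounded in $L^1$, and that
\[\int_{1<|y|<2}e_j\to0,\qquad\eps\int_{-2}^2\big(\eps\varphi_j''-W'(\varphi_j)/\eps\big)^2\to0.\]
Then, along a subsequence, there are $N\ge0$ and points $y_j^1,\dots,y_j^N$, at mutual distances $\gg\eps$, such that $\varphi_j(y_j^l+\eps\,\cdot)\to\pm q$ in $C^1_{\rm loc}(\R)$ and
\[\lim_{R\to\infty}\limsup_{j\to\infty}\int_{\{\min_l|y-y^l_j|>R\eps\}}e_j=0.\]
For large $j$, the signs of $\varphi_j$ on $(-2,-1)$ and $(1,2)$ differ exactly when $N$ is odd.
\end{lemma}
\begin{proof}
We have $|\varphi_j|\to1$ uniformly on $1<|y|<2$. The functions $v_j=\varphi_j(\eps\,\cdot)$ have bounded energy, and $\|v_j''-W'(v_j)\|_{L^2}\to0$. Around any sequence of points where $|v_j|\le\frac12$, a subsequence converges in $C^1_{\rm loc}$ to a finite energy solution of $v''=W'(v)$ other than $\pm1$. This is a translate of $\pm q$ and has energy one. We can therefore extract only finitely many mutually diverging sequences of such points. After that, $|v_j|>\frac12$ outside windows of a fixed radius around them, which gives the statement on signs.

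Consider an interval outside the windows of radius $R$ on which, say, $v_j>\frac12$. There $W'(v_j)(v_j-1)\ge c(1-v_j)^2$. Multiplying $v_j''-W'(v_j)$ by $1-v_j$ and integrating bounds the energy on the interval by $o(1)$ plus a multiple of the values of $|v_j'(1-v_j)|$ at its ends. At the edge of a window these values are small when $R$ is large. The two outer ends can be placed in $1<|y|<2$, at points where $\eps e_j\to0$.
\end{proof}

\begin{theorem}[Decomposition into sheets]\label{thm:sheets}
For a.e.\ $t$, write $\sigma_t=\sigma_{t,x}\,\mu_t$ with probability measures $\sigma_{t,x}$ on $\R^m_+$. For $\mu_t$-a.e.\ $x$, the density $\theta(x)$ is an integer, $\theta(x)\sigma_{t,x}$ is a sum of $\theta(x)$ unit Dirac masses, and $\theta(x)$ is odd exactly when $x\in\partial^*E(t)$.
\end{theorem}
\begin{proof}
\emph{Step 1: blow-up.} By Fatou's lemma, for a.e.\ $t$ there is a subsequence on which $\cD e\dd x$ converges to a finite measure $\gamma$, and Lemma \ref{lem:rect} applies. Fix such a $t$. Then $\mu_t$-a.e.\ point $x_0$ has the following properties:
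\begin{itemize}
\item $\mu_t$ has a tangent plane at $x_0$, with multiplicity $\theta=\theta(x_0)$;
\item $x_0$ is a Lebesgue point of $x\mapsto T_x\Gamma(t)$ and of $x\mapsto\sigma_{t,x}$;
\item $\gamma(B_\ell(x_0))=O(\ell^n)$;
\item the blow-up $E_\infty$ of $E(t)$ at $x_0$ is a half-space if $x_0\in\partial^*E(t)$, and is $\emptyset$ or $\R^{n+1}$ otherwise.
\end{itemize}
Take the tangent plane to be $\{y=0\}$, with orthogonal projection $P_0$. Since $|D1_{E(t)}|\le\mu_t$, this plane bounds $E_\infty$ in the half-space case.

Magnify about $x_0$ by $1/\ell_j$, where $\ell_j\to0$ sufficiently slowly, and write $\eps$ for $\eps_j/\ell_j\to0$. This multiplies $e\dd x$ by $\ell_j^{-n}$, and multiplies $H$ and $\nabla u$ by $\ell_j$. Locally in $\R^{n+1}$, the $(x,u)$-distribution of $e\dd x$ then tends to $\theta\Hn|_{\{y=0\}}\otimes\sigma_{t,x_0}$ without loss of mass, $\chi\to1_{E_\infty}$ in $L^1$, and
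\begin{equation}\label{eq:small}
\Big(|Q-P_0|+H^2+\sum_i|Q\nabla\tilde u_i|^2+\eps|\nabla\tilde u|^2\Big)e\to0\quad\text{in }L^1_{\rm loc}.
\end{equation}
The first term is controlled by Lemma \ref{lem:rect}. The integrals of the next two are $O(\ell_j^2)$, and that of the last is $O(\ell_j)$. In particular, $\eps|\nabla'\varphi|^2\to0$ in $L^1_{\rm loc}$, where a prime refers to the variable $x'$.

\emph{Step 2: almost all normal lines see the same distribution.} Let $0\le\kappa\in C^1_c(-2,2)$ equal one on $[-1,1]$. Let $\psi=1$ or $0\le\psi\in C^1_c(\R^m)$, and set
\[F^\psi_j(x')=\int\kappa(y)\psi(u)e\dd y.\]
For $Y\in C^1_c(B_2;\R^n)$, take $X=\kappa(y)\psi(u)(Y(x'),0)$ in \eqref{eq:ibp}. On the support of $\psi$ we have $|Q\nabla u_i|\le C|Q\nabla\tilde u_i|$. Hence \eqref{eq:small} gives $|\int F_j^\psi\nabla'\cdot Y|\le o(1)\|Y\|_{C^1}$. By Theorem \ref{thm:const}, the weak convergence of Step 1 improves to
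\begin{equation}\label{eq:F}
F^\psi_j\to\theta\int\psi\dd\sigma_{t,x_0}\quad\text{in }L^1(B_1).
\end{equation}

\emph{Step 3: the equation on normal lines.} For $l\le n$, the derivative $v=\partial_l\varphi$ satisfies $-\eps\Delta v+W''(\varphi)v/\eps=\partial_lw$. Testing with $\eps^2\eta^2v$, for a cut-off function $\eta$, yields
\[\eps^3\int\eta^2|\nabla v|^2\le C\int_{\operatorname{spt}\eta}(\eps v^2+\eps w^2)\to0,\]
because $\eps w^2=\eps^2H^2e$. Since $\eps\varphi_{yy}-W'(\varphi)/\eps=-w-\eps\Delta'\varphi$, it follows that $\eps(\eps\varphi_{yy}-W'(\varphi)/\eps)^2\to0$ in $L^1_{\rm loc}$.

\emph{Step 4: conclusion.} Pass to a subsequence and use Fubini's theorem to choose one point $x'\in B_1$ as follows. The convergence \eqref{eq:F} holds at $x'$ for $\psi=1$ and for a countable dense family of $\psi$. All the $L^1$ convergences in Steps 1 and 3 hold on the segment $\{x'\}\times(-2,2)$, and the integral of $e$ over its part $1<|y|<2$ tends to zero.

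On this segment $e$ differs from the one-dimensional energy density by $o(1)$ in $L^1$, and Lemma \ref{lem:1d} applies. On each window $|y-y^l_j|\le R\eps$ we have $\eps e\ge c_R$, so \eqref{eq:small} shows that the oscillation of $\tilde u$ there tends to zero. After a further extraction, $u$ converges uniformly on the $l$-th window to some $u^l\in[0,\infty]^m$, independent of $R$. Each profile $\pm q$ has energy one. Letting $j\to\infty$ and then $R\to\infty$ in \eqref{eq:F}, we find
\[\theta=N,\qquad\theta\int\psi\dd\sigma_{t,x_0}=\sum_{l:\ u^l\in\R^m_+}\psi(u^l)\quad\text{for }\psi\in C_c(\R^m).\]
As $\sigma_{t,x_0}$ is a probability measure, all the $u^l$ are finite. Finally, $N$ is odd exactly when $1_{E_\infty}$ takes different values on the two sides of the plane.
\end{proof}

\section{Existence, uniqueness and regularity}\label{sec:wp}
\subsection{Existence}
Theorem \ref{thm:ex} follows from the next lemma upon taking $K_j\to\infty$.

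\begin{lemma}\label{lem:limit}
For the limit $(E,\lambda)$ of \S\ref{sec:limit} there are $H$ and $\bp_i$ satisfying the bounds of Definition \ref{def:weak} and conditions (W1)--(W3). In addition:
\begin{enumerate}
\item[(i)] Inequality \eqref{eq:W4} holds for every admissible $\Phi$ with $s_0\le K_j$ for all large $j$.
\item[(ii)] For all $t_1<t_2$ and $0\le\phi\in C^1$,
\[\int\phi\dd\mu_t\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int(\phi_t+V\nu\cdot\nabla\phi+\phi HV)\dd\lambda.\]
\item[(iii)] If $K_j=K$ for all $j$, then $u_i\le K+1$ holds $\lambda$-a.e., and \eqref{eq:W4} also holds for $\Phi=s\phi(t,x)$ with $0\le\phi\in C_c^\infty((0,\infty)\times\T)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We now mark the diffuse quantities with the index $j$. By Lemma \ref{lem:bounds}, Theorem \ref{thm:pairs} applies to $H_j$ and to $(1+u_i)^{-3/2}P_j\nabla u_i$. Call the limits $H$ and $(1+u_i)^{-3/2}\bp_i$. The required bounds and $\bp_i\cdot\nu=0$ follow.

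By Lemmas \ref{lem:G} and \ref{lem:rect}, the bounded functions $\alpha_j-1$, $\beta_j-1$ and $G_j-g(u)$ tend to zero in $L^2(e_j\dd x\dd t)$ on bounded time intervals. In particular $V_j=-H_j+\beta_jG_j$ converges to $V=-H+g(u)$ in the sense of Theorem \ref{thm:pairs}. By \eqref{eq:AQP},
\begin{equation}\label{eq:flux}
\int_0^T\!\!\int(1+u_i)^{-3/2}\big(|(A_j-P_j)\nabla u_i|+|(Q_j-P_j)\nabla u_i|\big)e_j\to0.
\end{equation}
Integrating \eqref{eq:ibp} against a function of time and passing to the limit gives (W2). The last two identities in \eqref{eq:id} give (W3) and the second formula in (W1). Condition (W2), Lemma \ref{lem:static} and Theorem \ref{thm:allard} give $\nu\perp T_x\Gamma(t)$. The rest of (W1) is Theorem \ref{thm:sheets}.

For (i), integrate \eqref{eq:chain} over $(0,\infty)$ with $\Psi=\Phi(t,x,u_i)$. Since $S_i=0$ where $u_i\le K_j$, the sink contributes $-c(t)S_i\le0$ and may be dropped. The three terms
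\[c'(t)u_i,\qquad-(\Phi-u_i\Phi_s)H_j^2,\qquad-d_i\Phi_{ss}A_j\nabla u_i\cdot\nabla u_i\le-d_i\Phi_{ss}|P_j\nabla u_i|^2\]
are nonpositive, and their integrals are upper semicontinuous by narrow convergence and Theorem \ref{thm:pairs}. Up to errors that vanish by the previous paragraph, the remaining terms are affine in $H_j$ and $(1+u_i)^{-3/2}P_j\nabla u_i$, with bounded continuous coefficients. Hence they converge, and \eqref{eq:W4} follows.

The same argument on $(t_1,t_2)$ with $\Psi=\phi$ gives (ii), because $e_j(t)\dd x\to\mu_t$ for every $t$. For (iii) take $\Psi=u_i\phi$. The sink contributes $-\phi S_i\le0$, and all other terms converge because $u$ is bounded.
\end{proof}

\subsection{Weak-strong uniqueness}
\begin{proof}[Proof of Theorem \ref{thm:uni}]
Let $\bar\Gamma(t)=\partial\bar E(t)$ and $\bar u$ be the classical solution, and let $\delta$ be the signed distance to $\bar\Gamma(t)$, positive outside. Extend $\bar u$ and the mean curvature $\bar H$ smoothly to $[0,T]\times\T$, constantly along normals in a tube around $\bar\Gamma(t)$. Set $\bar V=-\bar H+g(\bar u)$. In the tube, $\delta_t=-\bar V$ and $\nabla\delta\cdot\nabla\bar V=0$. Choose a smooth vector field $\bn$, equal to $(1-\delta^2)\nabla\delta$ in the tube, with $|\bn|<1$ off $\bar\Gamma(t)$. Define $\omega\ge0$ by
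\[\omega^2=1-\bn\cdot\nu=\tfrac12|\nu-\bn|^2+\tfrac12(1-|\bn|^2).\]
Then $|\delta|+|\nu-\bn|\le C\omega$. So any smooth function of $(t,x,\nu)$ which vanishes when $x\in\bar\Gamma(t)$ and $\nu=\nabla\delta$ is $O(\omega)$.

Let $b$ be smooth and convex, with $b(z)=z^2$ for $|z|\le1$ and $b''=0$ for $|z|\ge2$. Put
\[z_i=u_i-\bar u_i,\qquad\Theta=\sum_ib(z_i),\qquad\hat H=H-\bar H,\qquad\hat g=g(u)-g(\bar u).\]
The quantities $b'(z_i)^2$, $|b(z_i)-z_ib'(z_i)|$, $\hat g^2$ and $|f(u)-f(\bar u)|^2$ are all at most $C\min(\Theta,1)$.

For $\Lambda$ large, $\Lambda/m+b(s-\bar u_i)$ becomes admissible after multiplication by a nonincreasing cut-off function of time. Sum the resulting inequalities \eqref{eq:W4} over $i$. Subtract $\Lambda$ times (W3) with $\phi=\nabla\cdot\bn$, rewritten by means of (W1). Since the initial data agree, we obtain for a.e.\ $t<T$
\begin{equation}\label{eq:rel}
\int(\Lambda\omega^2+\Theta)\dd\lambda_t\le\int_0^t\!\!\int\Big(\Lambda I_0+\sum_{i=1}^mI_i\Big)\dd\lambda,
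\end{equation}
where $I_0=HV-V\nabla\cdot\bn-\nu\cdot\bn_t$ and $I_i=\cL_i[b(s-\bar u_i)]$.

\emph{The geometric term.} We write
\[I_0=(\hat g-\hat H)(H-\nabla\cdot\bn)+\bar VH\omega^2+\big[H\nu\cdot(\bar V\bn)-\bar V\nabla\cdot\bn-\nu\cdot\bn_t\big].\]
By (W2) with $X=\bar V\bn$, the bracket has the same integral as
\begin{equation}\label{eq:bracket}
\bn\cdot\nabla\bar V-\nu\cdot D(\bar V\bn)\nu-\nu\cdot\bn_t.
\end{equation}
In the tube the first term vanishes. Using $D^2\delta\,\nabla\delta=0$ and $\delta_t=-\bar V$, we find there
\[\nu\cdot D(\bar V\bn)\nu=\nu\cdot\nabla\bar V-2\delta\bar V+O(\omega^2),\qquad\nu\cdot\bn_t=2\delta\bar V-\nu\cdot\nabla\bar V+O(\omega^2).\]
Outside the tube $\omega\ge c$. So \eqref{eq:bracket} is $O(\omega^2)$ everywhere. As $H-\nabla\cdot\bn=\hat H+O(\omega)$, Young's inequality gives
\begin{equation}\label{eq:I0}
\int I_0\dd\lambda_t\le\int\Big(-\tfrac12\hat H^2+C(\omega^2+\Theta)\Big)\dd\lambda_t.
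\end{equation}

\emph{The concentration terms.} With $b$ evaluated at $z_i$,
\[I_i=-b'\,(\partial_t\bar u_i+V\nu\cdot\nabla\bar u_i)+(b-u_ib')HV+b'f_i(u)-d_ib''\,\bp_i\cdot(\bp_i-P\nabla\bar u_i).\]
We have $\nu\cdot\nabla\bar u_i=O(\omega)$, and the equation for $\bar u_i$ gives
\[\partial_t\bar u_i=d_iP:D^2\bar u_i-\bar u_i\bar H\bar V+f_i(\bar u)+O(\omega).\]
By (W2) with $X=b'(u_i-\bar u_i)\nabla\bar u_i$,
\[-\int b'P:D^2\bar u_i\dd\lambda_t=\int\big(b''\,P\nabla\bar u_i\cdot(\bp_i-P\nabla\bar u_i)-b'H\nu\cdot\nabla\bar u_i\big)\dd\lambda_t.\]
Therefore $I_i$ has the same integral as
\begin{multline*}
-d_ib''|\bp_i-P\nabla\bar u_i|^2+(b-z_ib')HV-\bar u_ib'\,(HV-\bar H\bar V)\\
+b'\,(f_i(u)-f_i(\bar u))+O\big(|b'|\,\omega\,(1+|\hat H|)\big).
\end{multline*}
Since $|HV-\bar H\bar V|\le C(\hat H^2+|\hat H|+|\hat g|)$, this is at most $C(\hat H^2+\omega^2+\Theta)$, with $C$ independent of $\Lambda$.

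\emph{Conclusion.} For $\Lambda$ large, \eqref{eq:I0} absorbs all the terms $\hat H^2$ in \eqref{eq:rel}. Gronwall's inequality then gives $\omega=\Theta=0$ almost everywhere. Thus $\lambda_t$ is carried by $\{x\in\bar\Gamma(t),\ u=\bar u,\ \nu=\nabla\delta\}$. By (W1), $D1_{E(t)}=-\nabla\delta\,\mu_t$, so $1_{E(t)}$ is constant on each component of $\T\setminus\bar\Gamma(t)$. Continuity in time forces $E(t)=\bar E(t)$, and then $\mu_t=\Hn|_{\bar\Gamma(t)}$.
\end{proof}

\subsection{Partial regularity}
Locally, (W4) only says that $u_i$ is a supersolution. To obtain the equation, we must rule out that mass which has been compressed to a very high concentration reappears on a smooth part of the surface. We achieve this by letting $\eps\to0$ before $K\to\infty$.

\begin{proof}[Proof of Theorem \ref{thm:reg}]
\emph{Step 1: choice of the solution.} For each large integer $K$, let $(E^K,\lambda^K)$ be a limit as in \S\ref{sec:limit} with $K_j=K$. The bounds of Lemma \ref{lem:bounds}, \eqref{eq:mono} and \eqref{eq:upper} are uniform in $K$. Along a subsequence, $\lambda^K\to\lambda$ narrowly. By a diagonal argument, $\lambda$ is itself a limit as in \S\ref{sec:limit}, with $K_j\to\infty$. By Lemma \ref{lem:limit} it belongs to a weak solution $(E,\lambda)$.

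\emph{Step 2: graphical representation.} By \eqref{eq:static}, at $\mu$-a.e.\ point with $\theta=1$ the parabolic magnifications of $\mu$ converge to a static plane of multiplicity one. Fix such a point, move it to the origin of space-time, and let the plane be $\{y=0\}$. We claim that there is $\ell>0$ such that, for all large $K$, the following holds in $\cC=\{|t|<\ell^2,\ |x'|<\ell,\ |y|<\ell\}$. The multiplicity of $\mu^K$ is one almost everywhere, and $\operatorname{spt}\mu^K_t$ is the graph of a function $h^K$, where $|h^K|\le\ell/2$ and $h^K$, $\nabla h^K$ are bounded in a H\"older norm uniformly in $K$.

Otherwise there are $\ell_j\to0$ and $K_j$ for which the claim fails, with the rescaled H\"older bound taken to be one. We may take $K_j$ so large that the magnifications $\tilde\mu^j$ of $\mu^{K_j}$ by $1/\ell_j$ converge to the static plane. Fix $N$. By this convergence, with the tails controlled by \eqref{eq:upper},
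\[\limsup_{j\to\infty}\ \sup_{|\tau|,|x_1|\le N}\int_{-N-2}^{-N-1}\!\int\rho_{\tau,x_1}(t)\dd\tilde\mu^j_t\dd t\le1.\]
So \eqref{eq:mono}, in which $M$ is now replaced by $\ell_jM$, gives $\int\rho_{\tau,x_1}(t)\dd\tilde\mu^j_t\le\frac32$ for $-N<t<\tau\le N$, $|x_1|\le N$ and large $j$. If $\tilde\mu^j_t$ has a tangent plane at $x_1$, this integral tends to the multiplicity as $\tau\downarrow t$. The multiplicity is an integer, so it equals one a.e.\ on cylinders exhausting space-time.

On these cylinders, (W1) and (W2) show that $\mathbf H=-H\nu$. Lemma \ref{lem:limit}(ii) is then \eqref{eq:brakke} with $\mathbf F_j=\ell_jg(u)\nu$. Theorem \ref{thm:KT} gives a contradiction and proves the claim.

\emph{Step 3: estimates for the graph.} We drop the index $K$, and shrink the base of $\cC$ when necessary. All estimates below are uniform in $K$. By (W1), $\mu_t=|D1_{E(t)}|$ in $\cC$. Hence $E(t)$ is the region on one side of the graph, and by continuity it is always the same side, say the lower one. Put
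\[J=(1+|\nabla h|^2)^{1/2},\qquad\mathsf a=I-J^{-2}\nabla h\otimes\nabla h.\]
Conditions (W2) and (W3) give $H=-\nabla\cdot(\nabla h/J)$ and $h_t=JV$ in distributions. Since $H$ and $V$ are in $L^2$, difference quotients give $h\in W^{2,1}_{2,\rm loc}$, and
\begin{equation}\label{eq:h}
h_t-\mathsf a:D^2h=Jg(u).
\end{equation}
The coefficients are H\"older continuous and the right hand side is bounded. So $h$ is bounded in $W^{2,1}_p$ for every $p<\infty$. Approximating $h$ by smooth functions shows that the transport formula holds with equality:
\begin{equation}\label{eq:transport}
\int(\phi_t+V\nu\cdot\nabla\phi+\phi HV)\dd\lambda=0\qquad\text{for }\phi\in C_c^\infty(\cC).
\end{equation}

\emph{Step 4: the sink is inactive.} Since $u_i\le K+1$, we may take $X$ linear in $u_i$ in (W2). This shows that $u_i\in L^2_tH^1_{x'}$ and $\nabla_\Gamma u_i=\bp_i$. In terms of $v_i=Ju_i$, Lemma \ref{lem:limit}(iii) states that
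\begin{equation}\label{eq:sub}
\partial_tv_i-\nabla\cdot(d_i\,\mathsf a\nabla v_i-v_i\mathbf b_i)\le Jf_i(u),\qquad\mathbf b_i=J^{-1}(d_i\,\mathsf a\nabla J-V\nabla h).
\end{equation}
The drift $\mathbf b_i$ is bounded in every $L^p$ with $p<\infty$, the right hand side is bounded, and $v_i\ge0$ is bounded in $L^1$ by Lemma \ref{lem:bounds}. The local maximum principle for subsolutions \cite{AS,LSU} yields $u_i\le C_*$, with $C_*$ independent of $K$.

Let $K\ge C_*+2$. Choose a smooth convex function $b$ with $b(s)=C_*+1-s$ on $[0,C_*]$ and $b=0$ on $[C_*+2,\infty)$. For $0\le\phi\in C^\infty_c(\cC)$, Lemma \ref{lem:limit}(i) applies to $\Phi=b(s)\phi$. Together with \eqref{eq:transport} it gives
\[0\le\int\cL_i(b\phi)\dd\lambda=(C_*+1)\int\cL_i\phi\dd\lambda-\int\cL_i(s\phi)\dd\lambda=-\int\cL_i(s\phi)\dd\lambda.\]
This is the reverse of \eqref{eq:sub}, which is therefore an equation.

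\emph{Step 5: conclusion.} The De Giorgi--Nash estimate now bounds $v_i$, and hence $u_i$, in a H\"older norm. Schauder estimates, applied alternately to \eqref{eq:h} and \eqref{eq:sub}, bound all derivatives of $h^K$ and $u^K$ in the interior. A subsequence converges smoothly to a classical solution of \eqref{eq:P}. It represents $\lambda$ near the chosen point because $\lambda^K\to\lambda$, and it represents $E$ by (W1). The point is therefore regular.

Finally, assume \eqref{eq:entropy}. Use \eqref{eq:mono} with $t_1=0$ and $t_2=t<T$, centred at a point where $\mu_t$ has a tangent plane, and let $\tau\downarrow t$. This gives $\theta<2$, so $\theta=1$. The set of regular points is open, and the last assertion follows.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ABG} H. Abels, F. B\"urger and H. Garcke. Short time existence for coupling of scaled mean curvature flow and diffusion. \emph{J. Evol. Equ.} 23 (2023).
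\bibitem{All72} W. K. Allard. On the first variation of a varifold. \emph{Ann. of Math.} 95 (1972).
\bibitem{All86} W. K. Allard. An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled. \emph{Proc. Sympos. Pure Math.} 44 (1986).
\bibitem{AES} A. Alphonse, C. M. Elliott and B. Stinner. On some linear parabolic PDEs on moving hypersurfaces. \emph{Interfaces Free Bound.} 17 (2015); arXiv:1412.1624.
\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara. \emph{Functions of Bounded Variation and Free Discontinuity Problems.} Oxford University Press, 2000.
\bibitem{AS} D. G. Aronson and J. Serrin. Local behavior of solutions of quasilinear parabolic equations. \emph{Arch. Rational Mech. Anal.} 25 (1967).
\bibitem{BEM} R. Barreira, C. M. Elliott and A. Madzvamuse. The surface finite element method for pattern formation on evolving biological surfaces. \emph{J. Math. Biol.} 63 (2011).
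\bibitem{BDS} J. W. Barrett, K. Deckelnick and V. Styles. Numerical analysis for a system coupling curve evolution to reaction-diffusion on the curve. \emph{SIAM J. Numer. Anal.} 55 (2017).
\bibitem{Bra} K. A. Brakke. \emph{The Motion of a Surface by its Mean Curvature.} Princeton University Press, 1978.
\bibitem{DDG} G. De Philippis, A. De Rosa and F. Ghiraldin. Rectifiability of varifolds with locally bounded first variation with respect to anisotropic surface energies. \emph{Comm. Pure Appl. Math.} 71 (2018).
\bibitem{EGK} C. M. Elliott, H. Garcke and B. Kov\'acs. Numerical analysis for the interaction of mean curvature flow and diffusion on closed surfaces. \emph{Numer. Math.} 151 (2022).
\bibitem{ES} C. M. Elliott and B. Stinner. Analysis of a diffuse interface approach to an advection diffusion equation on a moving surface. \emph{Math. Models Methods Appl. Sci.} 19 (2009).
\bibitem{ESV} C. M. Elliott, B. Stinner and C. Venkataraman. Modelling cell motility and chemotaxis with evolving surface finite elements. \emph{J. R. Soc. Interface} 9 (2012).
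\bibitem{Fis} J. Fischer. Weak-strong uniqueness of solutions to entropy-dissipating reaction-diffusion equations. \emph{Nonlinear Anal.} 159 (2017).
\bibitem{FHLS} J. Fischer, S. Hensel, T. Laux and T. M. Simon. The local structure of the energy landscape in multiphase mean curvature flow: weak-strong uniqueness and stability of evolutions. arXiv:2003.05478.
\bibitem{HL} S. Hensel and T. Laux. A new varifold solution concept for mean curvature flow: convergence of the Allen--Cahn equation and weak-strong uniqueness. arXiv:2109.04233.
\bibitem{Hui} G. Huisken. Asymptotic behavior for singularities of the mean curvature flow. \emph{J. Differential Geom.} 31 (1990).
\bibitem{Hut} J. E. Hutchinson. Second fundamental form for varifolds and the existence of surfaces minimising curvature. \emph{Indiana Univ. Math. J.} 35 (1986).
\bibitem{HT} J. E. Hutchinson and Y. Tonegawa. Convergence of phase interfaces in the van der Waals--Cahn--Hilliard theory. \emph{Calc. Var. Partial Differential Equations} 10 (2000).
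\bibitem{Ilm} T. Ilmanen. Convergence of the Allen--Cahn equation to Brakke's motion by mean curvature. \emph{J. Differential Geom.} 38 (1993).
\bibitem{KT} K. Kasai and Y. Tonegawa. A general regularity theory for weak mean curvature flow. \emph{Calc. Var. Partial Differential Equations} 50 (2014).
\bibitem{KLL} B. Kov\'acs, B. Li and C. Lubich. A convergent algorithm for forced mean curvature flow driven by diffusion on the surface. \emph{Interfaces Free Bound.} 22 (2020).
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva. \emph{Linear and Quasilinear Equations of Parabolic Type.} American Mathematical Society, 1968.
\bibitem{MS} U. F. Mayer and G. Simonett. Classical solutions for diffusion-induced grain-boundary motion. \emph{J. Math. Anal. Appl.} 234 (1999).
\bibitem{MR} L. Mugnai and M. R\"oger. Convergence of perturbed Allen--Cahn equations to forced mean curvature flow. \emph{Indiana Univ. Math. J.} 60 (2011).
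\bibitem{OR} M. Olshanskii and A. Reusken. Well-posedness of the heat equation in domains with topological transitions. arXiv:2603.05403.
\bibitem{PS} P. Pozzi and B. Stinner. Curve shortening flow coupled to lateral diffusion. \emph{Numer. Math.} 135 (2017).
\bibitem{RV} A. R\"atz and A. Voigt. PDE's on surfaces: a diffuse interface approach. \emph{Commun. Math. Sci.} 4 (2006).
\bibitem{TT} K. Takasao and Y. Tonegawa. Existence and regularity of mean curvature flow with transport term in higher dimensions. \emph{Math. Ann.} 364 (2016).
\bibitem{Ton} Y. Tonegawa. Integrality of varifolds in the singular limit of reaction-diffusion equations. \emph{Hiroshima Math. J.} 33 (2003).
\end{thebibliography}

\end{document}
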